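\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}

\def\C{\mathcal{C}}
\def\K{\mathcal{K}}
\def\X{\mathcal{X}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Aut{{\rm Aut}}
\def\cl{{\rm cl}}
\def\id{{\rm id}}
\def\gap{{\rm gap}}
\def\eps{\varepsilon}
\def\ind{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}

\begin{document}

\title[Conjugates in Hrushovski constructions]{Three or four conjugates: sharp simplicity theorems for Hrushovski constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $\aleph_0$-categorical Hrushovski constructions have simple automorphism groups, without assuming monodimensionality, and for irrational as well as rational predimensions. Each non-identity automorphism is a product of four conjugates of any other, and an example shows that four can be necessary. For the uncollapsed constructions with rational predimension, and for the $\aleph_0$-categorical ones with irrational predimension, the exact number is three.
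\end{abstract}

\maketitle

\section{Introduction}

Evans, Ghadernezhad and Tent \cite{EGT} proved that the automorphism group of Hrushovski's uncollapsed structure $M_0$, over the closure of the empty set, is simple. They proved the same for the $\aleph_0$-categorical structures $M_f$ under an additional hypothesis, monodimensionality. In this paper we remove that hypothesis and allow the predimension to be irrational, which answers a question in Section 5.3 of \cite{EGT}. We also replace the bounds $96$ and $192$ on the number of conjugates in their two theorems by the optimal bounds $3$ and $4$.

\subsection{Background}

The study of these groups goes back to Lascar's work \cite{L} on strongly minimal sets. His Baire category argument was adapted to free amalgamation classes by Macpherson and Tent \cite{MT}. Tent and Ziegler \cite{TZ} then isolated the notions of a \emph{stationary independence relation} and of an automorphism which \emph{moves maximally}. They showed that every automorphism is a product of at most eight conjugates of one which moves maximally. Li \cite{Li} treated asymmetric independence relations, and \cite{BSWY} contains a recent account of these methods. Related results for uncountable structures are in \cite{BCHM}.

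In \cite{EGT} the theorem of Tent and Ziegler is extended to structures with a closure operation and applied to $M_0$ and $M_f$. Monodimensionality of $M_f$ is verified there for two families of examples. Kikyo used the same criterion to prove simplicity for Hrushovski's original control function when the coefficient $\alpha$ of the predimension is $5/8$ \cite{K1} or a rational in $[1/4,1/3)$ \cite{K2}. The latter paper also announces the remaining rational values in $(0,1)$ for that function. For irrational $\alpha$ he obtained a weak form of monodimensionality \cite{K3}.

Sharp bounds are known for some classical groups. Every permutation of a countable set is a product of four conjugates of any permutation of infinite support \cite{B}, and three do not always suffice; see \cite{D,Mo}. For the random graph, Truss \cite{Tr} showed that three conjugates suffice.

\subsection{Main results}

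Fix an integer $r\ge2$ and a real number $\alpha$ with $0<\alpha<r-1$. For a finite $r$-uniform hypergraph $A$ with edge set $R[A]$, put
\[\delta(A)=|A|-\alpha|R[A]|.\]
When $\alpha=m/n$ this is the predimension of \cite{EGT} divided by $n$. We consider two constructions, described more fully in Sections \ref{structures} and \ref{abinitio}.

\medskip
\noindent(i) \emph{The uncollapsed case \cite{Hr,BS}.} Let $\C_0$ be the class of finite hypergraphs all of whose subsets have $\delta\ge0$, and let $M_0$ be its generic structure. We write $\cl^d(\emptyset)$ for the union of the finite subsets of $M_0$ of predimension $0$. This is empty if $\alpha$ is irrational.

\medskip
\noindent(ii) \emph{The $\aleph_0$-categorical case \cite{Hrpp}.} Let $f:\R^{\ge0}\to\R^{\ge0}$ be increasing and unbounded with $f(0)=0$. Let $\C_f$ consist of the finite $A$ with $\delta(Z)\ge f(|Z|)$ for all $Z\subseteq A$. We always assume that $f$ is \emph{good}, meaning that $\C_f$ has free amalgamation over $d$-closed subsets, and we denote the generic structure by $M_f$. We also assume that $f(2)>1$, which follows from Assumption 5.5 of \cite{EGT}, and that $\C_f$ contains an edge, since otherwise $M_f$ is a pure set. Here $\cl^d(\emptyset)=\emptyset$.

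\medskip
Our first result is contained in Theorem \ref{four}.

\begin{main}\label{A}
Let $M$ be $M_f$, for any $\alpha$, or $M_0$, for irrational $\alpha$. If $g,h$ are non-identity elements of $\Aut(M)$, then $h$ is a product of four conjugates of $g$. In particular, $\Aut(M)$ is simple.
\end{main}

In the following cases one conjugate can be saved (Theorem \ref{three}). For $M_0$ the range $1<\alpha<r-1$ is not covered by \cite{EGT}, and for $\alpha\ge r-1$ the group is not simple (Section \ref{conclusion}).

\begin{main}\label{B}
Let $M$ be $M_0$, for rational $\alpha$, or $M_f$, for irrational $\alpha$. If $g,h$ are non-identity elements of $\Aut(M/\cl^d(\emptyset))$, then $h$ is a product of three conjugates of $g$.
\end{main}

Neither bound can be lowered, even if conjugates of $g^{-1}$ are allowed (Propositions \ref{nottwo} and \ref{notthree}).

\begin{main}\label{Cthm}
Each of the groups in Theorems \ref{A} and \ref{B} contains involutions $g,h$ such that $h$ is not a product of fewer than three conjugates of $g$. For $r=3$, $\alpha=1$ and a suitable good $f$, the group $\Aut(M_f)$ contains involutions $g,h$ such that $h$ is not a product of fewer than four conjugates of $g$.
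\end{main}

We do not use Baire category. We solve the equation $g_1^{x_1}\cdots g_p^{x_p}=1$ directly, by repeatedly arranging $p$ copies of a partial solution in a cycle. In Section \ref{sirsec} we do this with $p=4$ for an arbitrary stationary independence relation. As a by-product, the eight conjugates of Tent and Ziegler become four (Corollary \ref{TZ4}). In Section \ref{presec} we take $p=5$, which leaves enough room to cope with the failure of stationarity for $d$-independence in $M_f$. In Section \ref{autsec} we show that these results apply to every non-identity automorphism; this is the step which replaces monodimensionality. Section \ref{lowsec} gives the lower bounds.

\subsection{Notation}

Maps act on the left. We write $g^a=a^{-1}ga$, and $g^G$ for the conjugacy class of $g$ in $G$. A product of conjugacy classes does not depend on the order of the factors. The pointwise stabiliser of $A$ in $G$ is $G_A$. We sometimes abbreviate $A\cup B$ to $AB$. Subsets of hypergraphs carry the induced structure.

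\section{Stationary independence relations}\label{sirsec}

In this section $M$ is a countable structure and $\cl$ is a finitary, $\Aut(M)$-invariant closure operation on $M$. Let $\X$ be the countable set of closures of finite sets, and let $G=\Aut(M/\cl(\emptyset))$. An \emph{embedding} is the restriction of an element of $G$ to a member of $\X$. We use the following part of Definition 2.2 of \cite{EGT}, which is adapted from \cite{TZ}. Any argument of $\ind$ stands for its closure.

\begin{definition}
A \emph{stationary independence relation} is a $G$-invariant relation $A\ind_CB$ on $\X$, symmetric in $A$ and $B$, such that:
\begin{enumerate}
\item $A\ind_CB$ if and only if $AC\ind_CB$;
\item $A\ind_CBB'$ if and only if $A\ind_CB$ and $A\ind_{CB}B'$;
\item (Existence) for all $A,B,C$ there is $u\in G_C$ with $uA\ind_CB$;
\item (Stationarity) if $C\subseteq A$, $u\in G_C$, $A\ind_CB$ and $uA\ind_CB$, then some element of $G_B$ agrees with $u$ on $A$.
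\end{enumerate}
\end{definition}

Fix such a relation. We use Stationarity to paste embeddings together. Suppose that $C\subseteq A\cap B$ and $A\ind_CB$, that $u,v\in G$ agree on $C$, and that $uA\ind_{uC}vB$. Applying (4) to $v^{-1}u$ gives an element of $G$ which agrees with $u$ on $A$ and with $v$ on $B$.

\begin{definition}
An element $g\in G$ \emph{moves maximally} if, for all $A,B,D\in\X$ with $A\subseteq B$ and $A\cup gA\subseteq D$, we can replace $B$ by a $G_A$-translate so that
\begin{equation}\label{max}
B\ind_AD,\qquad gB\ind_{gA}D,\qquad B\ind_DgB.
\end{equation}
\end{definition}

This property passes to conjugates of $g$, and to $g^{-1}$ (consider $g^{-1}A\subseteq g^{-1}B$). The definition in \cite{TZ} is the case $D=\cl(A\cup gA)$. The next lemma shows that the two definitions agree, and that they follow from moving `almost maximally' in the sense of \cite{TZ,EGT}; compare \cite{Li}.

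\begin{lemma}\label{almost}
Let $g\in G$ and $C_0\in\X$. Suppose that, whenever $C_0\subseteq C\in\X$, each $G_C$-orbit on $M$ contains a point $b$ with $b\ind_Cgb$. Then $g$ moves maximally.
\end{lemma}

\begin{proof}
First let $B=\cl(Ab)$, and put $C=\cl(C_0\cup D\cup g^{-1}D)$. Translate $B$ over $A$ so that $B\ind_AC$, and then over $C$ so that $b\ind_Cgb$. Then $B\ind_AC\cup gB$ and $gB\ind_{gA}gC$. As $D\subseteq C\cap gC$, this gives \eqref{max}.

In general we use induction on the number of generators of $B$ over $A$. Let $A\subseteq A_1\subseteq B$. Arrange \eqref{max} first for $(A,A_1,D)$ and then for $(A_1,B,D_1)$, where $D_1=\cl(D\cup A_1\cup gA_1)$. From $A_1\ind_AD\cup gA_1$ and $gB\ind_{gA_1}D_1$ we get $A_1\ind_AD\cup gB$. Since $B\ind_{A_1}D_1\cup gB$, it follows that $B\ind_AD\cup gB$. Finally, $gB\ind_{gA_1}D$ and $gA_1\ind_{gA}D$ give $gB\ind_{gA}D$.
\end{proof}

We now define the partial solutions of our equation. Indices $j$ are read modulo $p$.

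\begin{definition}
Let $g_1,\dots,g_p\in G$. A \emph{$p$-gon of type $(g_j)$} is a system $(X,P,e_j,E_j,a_j)$, where $X,P,E_j\in\X$ and $e_j:X\to P$, $a_j:E_j\to M$ are embeddings, such that for all $j$:
\begin{enumerate}
\item[(P1)] $e_{j-1}X\cup e_jX\subseteq E_j\subseteq P$ and $a_je_j=g_ja_je_{j-1}$;
\item[(P2)] $E_j\ind_{e_jX}E_{j+1}$.
\end{enumerate}
A \emph{successor} of it is a $p$-gon $(P,P^*,e_j^*,E_j^*,a_j^*)$ of type $(g_j^{-1})$ such that, for all $j$, we have $e_j^*e_j=\id_X$ and $a_j^*e_j^*$ extends $a_j$. The successor \emph{covers} a set $F$ if $F$ lies in the image of every $a_j^*$.
\end{definition}

One should think of the sets $e_jX$ as the corners of $P$ and of the $E_j$ as its sides. The \emph{trivial} $p$-gon, which is of every type, has all its sets equal to $\cl(\emptyset)$ and all its maps equal to the identity.

\begin{lemma}\label{limit}
Suppose there is an infinite sequence of $p$-gons, the first of type $(g_j)$ and each later one a successor of the one before. Suppose that each point of $M$ is covered by all but finitely many of them. Then $1\in g_1^G\cdots g_p^G$.
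\end{lemma}

\begin{proof}
Write the terms as $(K_i,K_{i+1},e_j^i,E_j^i,a_j^i)$ for $i\ge0$. As $e_j^{i+1}e_j^i$ is the identity, $K_i\subseteq K_{i+2}$. On $K_i$ we have $e_j^{i+2}=e_j^{i+2}e_j^{i+1}e_j^i=e_j^i$. Moreover $K_{i+1}=e_j^{i+2}e_j^{i+1}K_{i+1}\subseteq E_j^{i+2}$, and on $E_j^i$ we have
\[a_j^{i+2}=a_j^{i+2}e_j^{i+2}e_j^{i+1}=a_j^{i+1}e_j^{i+1}=a_j^i.\]
Let $N=\bigcup_iK_{2i}$ and $N'=\bigcup_iK_{2i+1}$. Then $e_j=\bigcup_ie_j^{2i}$ is a bijection $N\to N'$ and $a_j=\bigcup_ia_j^{2i}$ is a bijection $N'\to M$. By (P1), $a_j^{-1}g_ja_j=e_je_{j-1}^{-1}$, so the product of these maps for $j=p,\dots,1$ is the identity. The permutation $x_j=a_ja_1^{-1}$ of $M$ agrees with an element of $G$ on each finite set, and hence lies in $G$. We have $g_p^{x_p}\cdots g_1^{x_1}=1$.
\end{proof}

To build a successor we place $p$ copies of $P$ around $X$, so that $X$ is the $j$th corner of the $j$th copy.

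\begin{lemma}\label{frame}
Let $p\ge4$, let $(X,P,e_j,E_j,a_j)$ be a $p$-gon of type $(g_j)$, and let $D_j\in\X$ contain $a_jE_j\cup g_ja_jE_j$. There are $u_j\in G$ and embeddings $e_j^*:P\to M$ such that the sets
\[B_j=u_jD_j,\quad P_j=e_j^*P,\quad U_j=e_j^*E_j,\quad V_j=e_j^*E_{j+1}\]
have the following properties.
\begin{enumerate}
\item $e_j^*e_j=\id_X$, and on $E_j$ we have $e_j^*=u_ja_j$ and $e_{j-1}^*=u_jg_ja_j$. In particular $X\subseteq U_j\subseteq B_j$ and $X\subseteq V_j\subseteq B_{j+1}$.
\item The $B_j$ are independent over $X$. Each $P_j$ is independent over $U_jV_j$ from the union of all the $B_i$ and the other $P_i$.
\item $P_{j-1}B_j\ind_{U_j}P_jB_{j+1}P_{j+1}$ and $P_{j+1}B_{j+1}\ind_{V_j}P_jB_jP_{j-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Existence, choose $u_j$ extending $(a_je_j)^{-1}$ so that the $B_j$ are independent over $X$. By (P1), the embeddings $u_ja_j$ of $E_j$ and $u_{j+1}g_{j+1}a_{j+1}$ of $E_{j+1}$ both extend $e_j^{-1}$. Their images are independent over $X$, so by (P2) and Stationarity they have a common extension $e_j^*$ to $P$. Applying Existence over $U_jV_j$ for $j=1,\dots,p$ in turn, we obtain (2).

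For (3), put $W=B_{j-1}B_jP_{j-1}$ and $W'=B_{j+1}B_{j+2}P_{j+1}$. Since $p\ge4$, we have $B_{j-1}B_j\ind_XB_{j+1}B_{j+2}$. Using (2) for $P_{j-1}$ and then for $P_{j+1}$ gives $W\ind_XW'$, and so $W\ind_{U_j}W'$. Also $P_j\ind_{U_jV_j}WW'$ and $V_j\subseteq W'$, so $W\ind_{U_jW'}P_j$. Hence $W\ind_{U_j}P_jW'$. The other assertion is symmetric.
\end{proof}

Suppose that an embedding $\bar a_j:P\to M$ extends $a_j$. Consider the three maps
\begin{equation}\label{maps}
g_j\bar a_j(e_{j-1}^*)^{-1}\text{ on }P_{j-1},\qquad u_j^{-1}\text{ on }B_j,\qquad\bar a_j(e_j^*)^{-1}\text{ on }P_j.
\end{equation}
By (1), the first two agree on $V_{j-1}$ and the last two agree on $U_j$. If $a_j^*$ is a common extension of them, then $a_j^*e_j^*=\bar a_j=g_j^{-1}a_j^*e_{j-1}^*$. These are the identities required of $a_j^*$ in a successor.

\begin{theorem}\label{square}
If $g_1,\dots,g_4\in G$ move maximally, then $1\in g_1^Gg_2^Gg_3^Gg_4^G$.
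\end{theorem}

\begin{proof}
The $g_j^{-1}$ also move maximally. So, starting from the trivial $4$-gon and using Lemma \ref{limit}, it suffices to show that a $4$-gon of type $(g_j)$ has a successor covering a given finite set $F$. Apply Lemma \ref{frame} with $F\subseteq D_j$. Extend $a_j$ to $\bar a_j:P\to M$ so that \eqref{max} holds for $g_j$ and $(a_jE_j,\bar a_jP,D_j)$. Thus
\[\bar a_jP\ind_{a_jE_j}D_j\quad\text{and}\quad g_j\bar a_jP\ind_{g_ja_jE_j}D_j\cup\bar a_jP.\]
By Lemma \ref{frame}(3), we also have $P_j\ind_{U_j}B_j$ and $P_{j-1}\ind_{V_{j-1}}B_jP_j$. Two applications of Stationarity therefore extend the maps \eqref{maps} to an embedding $a_j^*$ of $E_j^*=\cl(P_{j-1}B_jP_j)$. Lemma \ref{frame}(3) also gives $E_j^*\ind_{P_j}E_{j+1}^*$. With $P^*=\cl(\bigcup_jE_j^*)$ we have the required successor.
\end{proof}

\begin{corollary}\label{TZ4}
If $g\in G$ moves maximally, then every $h\in G$ is a product of four conjugates of $g$.
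\end{corollary}

\begin{proof}
We find $a\in G$ such that $h(g^{-1})^a$ moves maximally; this element is then a product of three conjugates of $g$ by Theorem \ref{square}. We obtain $a$ as a limit of elements of $G$, freezing the values on a larger finite set at each step. We arrange that these sets and their images exhaust $M$. By Lemma \ref{almost}, it is enough to deal at each step with one $C\in\X$ and one $G_C$-orbit.

Let $a$ be the current element and $k=(g^{-1})^a$. Take $D\in\X$ containing $C$, $kC$, $hkC$ and the frozen set. Choose $b$ in the given orbit such that $B=\cl(Cb)$ satisfies $B\ind_CD$ and $kB\ind_{kC}DB$. Choose $c\in G_{\cl(DB)}$ with $c^{-1}kB\ind_{DB}h^{-1}B$. Replace $a$ by $ac$, so that $k$ becomes $k'=k^c$. Then $k'B=c^{-1}kB\ind_{kC}h^{-1}B$, whence $hk'B\ind_{hkC}B$. As $B\ind_ChkC$, we get $b\ind_Chk'b$. Now add $b$ and $k'b$ to the frozen set.
\end{proof}

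\begin{remarks}
In a pure set, the permutations of infinite support move maximally. So the corollary contains Bertram's theorem \cite{B}, and four cannot be replaced by three \cite{Mo}. By Lemma \ref{almost}, it reduces the $16$ in Theorem 2.7 of \cite{EGT} to $4$. It does the same for the $96$ in their Theorem 3.10 and Corollary 3.13, since their Proposition 3.8(1) supplies the hypothesis of Lemma \ref{almost}.
\end{remarks}

\section{Free amalgamation with a predimension}\label{presec}

\subsection{The structures}\label{structures}

The facts recalled here are standard; see \cite{W}. Write $\delta(A/B)=\delta(AB)-\delta(B)$. We have
\[\delta(AB)\le\delta(A)+\delta(B)-\delta(A\cap B),\]
the difference being $\alpha$ times the number of edges of $AB$ which lie in neither $A$ nor $B$. If there are no such edges, $AB$ is the \emph{free amalgam} of $A$ and $B$ over $A\cap B$.

Let $A$ be a finite subset of a hypergraph $B$. We write $A\le B$ if $\delta(Z)\ge\delta(A)$ for all finite $Z$ with $A\subsetneq Z\subseteq B$. If these inequalities are all strict, we write $A\le_dB$ and call $A$ \emph{closed} in $B$. Both relations are transitive and are preserved by intersecting both sides with a set. If $B$ is finite and $Z\subseteq B$, there is a smallest closed set $\cl_B(Z)$ containing $Z$. It is the largest of the supersets of $Z$ on which $\delta$ is least.

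\begin{definition}
A class $\K$ of finite hypergraphs, closed under isomorphisms and subsets, is \emph{admissible} if:
\begin{enumerate}
\item $\emptyset\le_dA$ for all $A\in\K$;
\item if $A\le_dB_1,B_2\in\K$, then the free amalgam of $B_1,B_2$ over $A$ is in $\K$;
\item $\K$ contains a point and is closed under adding a \emph{pendant edge}, that is, an edge with one old vertex and $r-1$ new ones.
\end{enumerate}
\end{definition}

The classes $\C_f$ are admissible: as $f(2)>1$, points are closed, so (3) follows from (2). For irrational $\alpha$ the relations $\le$ and $\le_d$ coincide, and $\C_0$ is admissible.

For the rest of this section $M$ is the \emph{generic structure} of an admissible class $\K$, and $G=\Aut(M)$. So $M$ is the union of a countable chain of finite closed subsets belonging to $\K$. If $A\le_dM$ and $A\le_dB\in\K$, then $M$ contains a closed copy of $B$ over $A$. Isomorphisms between finite closed subsets extend to automorphisms. For finite $Z$, let $\cl(Z)$ be the smallest closed set containing $Z$. Put $d(Z)=\delta(\cl(Z))$, which is the least predimension of a finite superset of $Z$. Now $\X$ consists of the finite closed sets.

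As in Section 5.2 of \cite{EGT}, write $A\perp_CB$ if $\cl(AC)$ and $\cl(BC)$ are freely amalgamated over $\cl(C)$ and their union is closed. This is a stationary independence relation. Existence and Stationarity come from the properties of $M$ just listed. The other axioms follow from the observation that, in a free amalgam of $B_1$ and $B_2$ over $A$, the set $Z_1\cup Z_2$ is closed whenever $A\subseteq Z_i\le_dB_i$.

For a finite hypergraph $Y$, let $\gap(Y)>0$ be the minimum of $1$ and all the numbers $\delta(Z'/Z)$ with $Z\le_dY$ and $Z\subsetneq Z'\subseteq Y$.

\subsection{Nearly maximal automorphisms}

A non-identity automorphism need not move maximally with respect to $\perp$, because $B\cup gB\cup D$ may never be closed. We therefore weaken the last condition in \eqref{max}.

\begin{definition}
Let $g\in G$ and $\eps>0$. Let $A,B,D\in\X$ with $A\subseteq B$ and $A\cup gA\subseteq D$. We call $B$ \emph{$\eps$-separated over $(A,D)$} if:
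\begin{enumerate}
\item[(S1)] $B\perp_AD$ and $gB\perp_{gA}D$;
\item[(S2)] $B\cup D$ and $gB\cup D$ are freely amalgamated over $D$;
\item[(S3)] $d(B\cup gB\cup D)>\delta(D)+2\delta(B/A)-\eps$.
\end{enumerate}
We call $g$ \emph{nearly maximal} if, for all such $A,B,D,\eps$, some $G_A$-translate of $B$ is $\eps$-separated over $(A,D)$.
\end{definition}

Given (S1) and (S2), the right side of (S3) is $\delta(B\cup gB\cup D)-\eps$. As before, if $g$ is nearly maximal then so is $g^{-1}$.

\begin{lemma}\label{tower}
Suppose that $A_1$ is $\eps_1$-separated over $(A,D)$ and that $B$ is $\eps_2$-separated over $(A_1,D_1)$, where $D_1=\cl(A_1\cup gA_1\cup D)$. Then $B$ is $(\eps_1+\eps_2)$-separated over $(A,D)$.
\end{lemma}

\begin{proof}
Condition (S1) follows from transitivity of $\perp$. Since $B\cap D_1=A_1$ and $gB\cap D_1=gA_1$, we have $B\cap gB\subseteq A_1\cap gA_1\subseteq D$. An edge of $B\cup gB\cup D$ which lies in neither $B$ nor $gB$ lies in $D_1$, and so in $A_1\cup gA_1\cup D$. This gives (S2). For (S3), add the two given inequalities.
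\end{proof}

\begin{lemma}\label{unlink}
Let $g$ be nearly maximal and let $A,B,D,\eps$ be as above. Let $A_1,A_2$ be closed subsets of $B$ with $A_1\cap A_2=A$. After translating $B,A_1,A_2$ by an element of $G_A$, we may assume that $B$ is $\eps$-separated over $(A,D)$ and that $gA_1\cup D\cup A_2$ is closed.
\end{lemma}

\begin{proof}
Let $\eps'=\min(\eps/2,\gap(B))$. Translating over $A$ and then over $A_1$, arrange the hypotheses of Lemma \ref{tower} with $\eps_1=\eps_2=\eps'$. The set $C=gA_1\cup D$ is closed, $C\cap B=A$, and $d(CA_1)-\delta(A_1)>\delta(C/A)-\eps'$. The set $B\cup D_1$ is closed and is a free amalgam over $A_1$. In particular $\delta(CA_2)=\delta(A_2)+\delta(C/A)$.

Let $CA_2\subsetneq Z\subseteq B\cup D_1$. Then
\[\delta(Z)=\delta(Z\cap B)+\delta(Z\cap D_1/Z\cap A_1).\]
If $Z\cap B\ne A_2$, the first term is at least $\delta(A_2)+\eps'$. The second is at least $\delta(Z\cap D_1/A_1)$, which exceeds $\delta(C/A)-\eps'$. If $Z\cap B=A_2$, then $Z\cap A_1=A$ and $Z\cap D_1\supsetneq C$, so the second term exceeds $\delta(C/A)$. In both cases $\delta(Z)>\delta(CA_2)$.
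\end{proof}

\subsection{Products of five classes}

In the next proof the sides of the successor contain points over which we have no control, and we must check that they can be amalgamated within $\K$. We do so by cutting a cycle at two non-adjacent places, as in the proof by Evans and Wong \cite{EW} that $M_f$ does not have ${\rm SOP}_4$.

\begin{theorem}\label{pentagon}
If $g_1,\dots,g_5\in G$ are nearly maximal, then $1\in g_1^G\cdots g_5^G$.
\end{theorem}

\begin{proof}
Call a $5$-gon, with respect to $\perp$, \emph{reduced} if $E_{j-1}\cap E_{j+1}\subseteq E_j$ for all $j$. The trivial $5$-gon is reduced. By Lemma \ref{limit}, it suffices to show that a reduced $5$-gon of type $(g_j)$ has a reduced successor covering a given finite set $F$.

Apply Lemma \ref{frame} with $F\subseteq D_j$, and put
\[B=\bigcup_jB_j,\qquad Y_0=B\cup\bigcup_jP_j,\qquad S_j=P_{j-1}\cup B_j\cup P_j.\]
By part (2) of that lemma, $B$ is the free amalgam of the $B_j$ over $X$, and $Y_0$ is obtained from $B$ by freely attaching each $P_j$ over $P_j\cap B=U_j\cup V_j$. The union of $B$ with any collection of the $P_j$ is closed. By part (3), $S_j$ is closed and is obtained from $B_j$ by freely attaching $P_{j-1}$ over $V_{j-1}$ and $P_j$ over $U_j$. Moreover $S_j\perp_{P_j}S_{j+1}$. Let
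\[T_j=S_j\cap B=U_{j-1}\cup B_j\cup V_j,\qquad\eps=\gap(Y_0)/5.\]

The sets $E_{j-1}\cup E_j$ and $E_j\cup E_{j+1}$ are closed by (P2), and their intersection is $E_j$. By Lemma \ref{unlink}, we can extend $a_j$ to an embedding $\bar a_j$ of $P$ such that $\bar a_jP$ is $\eps$-separated over $(a_jE_j,D_j)$, with respect to $g_j$, and $g_j\bar a_jE_{j-1}\cup D_j\cup\bar a_jE_{j+1}$ is closed. By (S1) and (S2), the union $\sigma_j$ of the maps \eqref{maps} is an isomorphism from $S_j$ onto its image. Extend it to an isomorphism $\sigma_j:H_j\to\cl(\sigma_jS_j)$, where $H_j\in\K$ is an abstract hypergraph containing $S_j$. Then:
\begin{enumerate}
\item[(a)] $\delta(Z/Z\cap S_j)\ge\delta(Z/S_j)>-\eps$ for all $Z\subseteq H_j$;
\item[(b)] $P_{j-1}\cup B_j$, $B_j\cup P_j$ and $T_j$ are closed in $H_j$.
\end{enumerate}
Let $Y$ be obtained from $Y_0$ by freely attaching each $H_j$ over $S_j$. Every point and every edge of $Y$ lies in some $H_j$.

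\medskip
\noindent\emph{Claim 1. If $Z\le_dY_0$, then $\bar Z=\bigcup_j\cl_{H_j}(Z\cap S_j)$ is closed in $Y$, and $\bar Z\cap H_j=\cl_{H_j}(Z\cap S_j)$.}

Let $C_j=\cl_{H_j}(Z\cap S_j)$. By (a), $\delta(Z\cap S_j)\ge\delta(C_j)>\delta(C_j\cap S_j)-\eps$. Since $Z\cap S_j\le_dY_0$, the choice of $\eps$ gives $C_j\cap S_j=Z\cap S_j$. For any $W\subseteq Y$ we have
\[\delta(W)=\delta(W\cap Y_0)+\sum_j\delta(W\cap H_j/W\cap S_j).\]
Take $W=\cl_Y(Z)$. Then $\delta(Z)\ge\delta(W)>\delta(W\cap Y_0)-5\eps$, so $W\cap Y_0=Z$. Among sets meeting $Y_0$ in $Z$, the five summands can be minimised separately. Hence $W\cap H_j=C_j$, as claimed.

In particular, by (b), $B$ is closed in $Y$.

\medskip
\noindent\emph{Claim 2. The set $H_j\cup H_{j+1}$ is closed in $Y$ and is a free amalgam over $P_j$. Also $H_{j-1}\cap H_{j+1}\subseteq H_j$.}

Take $j=1$, and let $Z=S_1\cup S_2$, which is closed in $Y_0$. It misses $P_3\setminus B$, $P_4\setminus B$ and $B_4\setminus X$. Therefore
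\[Z\cap S_3\subseteq P_2\cup B_3,\qquad Z\cap S_4\subseteq T_4,\qquad Z\cap S_0\subseteq B_0\cup P_0.\]
By (b), these sets are closed in $H_3$, $H_4$ and $H_0$ respectively. So $H_1\cup H_2=\bar Z$ is closed. It is a free amalgam over $P_1$ because $Z$ is. Finally,
\[H_0\cap H_2=T_0\cap T_2\subseteq(B_4B_0B_1)\cap(B_1B_2B_3)=B_1.\]

\medskip
\noindent\emph{Claim 3. $Y\in\K$.}

By (b), $P_j$ is closed in $H_j$ and in $H_{j+1}$. So Claim 2 shows that $H_j\cup H_{j+1}\in\K$ and $H_j\le_dY$.

Next consider $H=H_1\cup H_2\cup H_3$. It misses $P_4\setminus B$, and
\[H\cap B=U_0\cup B_1\cup B_2\cup B_3\cup V_3.\]
An edge of $H$ which lies in $Y_0$ lies in some $P_j$ or $B_j$. It therefore lies in one of $P_0,\dots,P_3,B_1,B_2,B_3$. So every edge of $H$ lies in $H_1$, $H_2$ or $H_3$. By Claim 2, $H$ is the free amalgam of $H_1\cup H_2$ and $H_2\cup H_3$ over $H_2$, and so $H\in\K$. Note also that $H\cap B$ is closed in $B$, and hence in $Y$.

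For $J\subseteq\Z/5\Z$ let $Y_J=\cl_Y(B\cup\bigcup_{j\in J}P_j)$. By Claim 1, $Y_J\cap H_j$ depends only on $J\cap\{j-1,j\}$. If $J=\{1,2\}$, then $Y_J\cap H_j=T_j$ for $j=4,0$. So $Y_J$ is the free amalgam of $B$ and $Y_J\cap H$ over $H\cap B$, and $Y_J\in\K$. By symmetry, $Y_J\in\K$ whenever $J$ is contained in a pair of consecutive indices.

Any other $J$ contains two distinct non-consecutive indices $i,i'$. No set $\{j-1,j\}$ contains both of them, so each $Y_J\cap H_j$ is contained in $Y_{J\setminus\{i\}}$ or in $Y_{J\setminus\{i'\}}$. Thus $Y_J$ is the free amalgam of these two closed sets over their intersection. By induction on $|J|$, every $Y_J$ is in $\K$. Taking $J=\Z/5\Z$ proves the claim.

\medskip
As $X\le_dB\le_dY$, there is an isomorphism $\varphi$ over $X$ from $Y$ onto a closed subset of $M$. By Claim 2 and the remark following \eqref{maps}, the system $(P,\varphi Y,\varphi e_j^*,\varphi H_j,\sigma_j\varphi^{-1})$ is a reduced successor which covers $F$.
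\end{proof}

\section{Automorphisms of the Hrushovski constructions}\label{autsec}

\subsection{The ab initio structures}\label{abinitio}

For rational $\alpha$ we always write $\alpha=m/n$ in lowest terms. In that case $\C_0$ is not admissible, and $M_0$ is defined by the properties in Section \ref{structures} with $\le$ in place of $\le_d$. We call this the \emph{ab initio case}.

In Lemma \ref{free} and Proposition \ref{key}, $M$ is either the generic structure of an admissible class or this $M_0$. In the ab initio case, `closed' is to be read there as `finite and $\le M_0$', and $\cl$, $d$ and $\perp$ are defined from these closed sets as before. The relation $\perp$ has the same formal properties, with respect to $\Aut(M_0)$.

In the ab initio case we also have the larger closure $\cl^d(Z)=\{x:d(Zx)=d(Z)\}$, for finite $Z$. Put $d(A/B)=d(AB)-d(B)$, and write $A\ind^d_CB$ if $d(A/BC)=d(A/C)$. We use two results of \cite{EGT}, which are proved there for all $r,m,n$.
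\begin{enumerate}
\item[(E1)] The relation $\ind^d$ is a stationary independence relation on $M_0$ for the closure $\cl^d$ (\cite[Corollary 4.8]{EGT}).
\item[(E2)] An isomorphism between possibly infinite $\le$-subsets of $M_0$ of finite dimension extends to an automorphism, provided that it preserves the multiplicities of all minimally simply algebraic extensions (\cite[Lemma 4.5]{EGT}).
\end{enumerate}
Here the multiplicity of such an extension over a set is the number of its copies over the given base which lie outside the set.

\subsection{Trees}

Put $\gamma=r-1-\alpha>0$. A \emph{tree} is a hypergraph obtained from a point by adding pendant edges. The length of a path is its number of edges. A subset of a tree with $c$ components and $e$ edges has predimension $c+\gamma e$. So if a tree $T$ is freely attached to a closed set $C$ at one point, then $C\le_dC\cup T$, and $M$ contains a closed copy of $C\cup T$ over $C$.

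A point $x\notin C$ is \emph{free over} the closed set $C$ if $Cx$ is closed and no edge of $Cx$ contains $x$. It is then free over every closed subset of $C$.

\begin{lemma}\label{free}
If $1\ne g\in\Aut(M)$ and $C$ is closed, then $g$ moves a point which is free over $C$.
\end{lemma}

\begin{proof}
Enlarging $C$, we may assume that $c,gc\in C$ for some $c\ne gc$. Choose integers $q>1/\alpha$ and $t>1/\gamma$. Let $T$ be the tree of height $t$ with root $c$ in which each vertex at distance less than $t$ from $c$ has $q$ edges leading away from $c$. Attach it to $C$ at $c$, with $C\cup T$ closed in $M$. Let $L$ be the set of vertices of $T$ at distance $t$ from $c$. For $\ell\in L$, every subset of $T$ properly containing $\{c,\ell\}$ has predimension greater than $2$, and $\{c,\ell\}$ is not an edge. So $\ell$ is free over $C$.

Suppose that $g$ fixes $L$ pointwise. Since $q\alpha>1$, induction towards the root shows that $T\subseteq\cl(L)$. Hence $gT\subseteq\cl(L)\subseteq C\cup T$, and $C\cup T$ contains a path of length $t$ from a point of $L$ to $gc$. But every path in $C\cup T$ from $L$ to $C\setminus\{c\}$ passes through $c$, and so is longer than $t$.
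\end{proof}

We shall use trees to lower the dimension of a point by a prescribed amount, in such a way that no single leaf contributes more than $1/2$. Let $T$ be a tree with root $b$. Let $L\subseteq T\setminus\{b\}$ be a non-empty set containing no edge, whose elements we call \emph{leaves}. For $b\in Z\subseteq T$ put
\[\pi(Z)=1+|Z\cap L|-\delta(Z).\]
We call $(T,b,L)$ a \emph{tether} of \emph{weight} $w=\pi(T)$ if:
\begin{enumerate}
\item[(T1)] $\delta(Z/L)>0$ whenever $L\subsetneq Z\subseteq T\setminus\{b\}$;
\item[(T2)] $\pi(Z)\le w$ whenever $b\in Z\subseteq T$.
\end{enumerate}
If $w<1$, these conditions imply $L\le_dT$. A tether is \emph{slack} if also:
\begin{enumerate}
\item[(T3)] $\pi(Z)\le|Z\cap L|/2$ whenever $b\in Z\subseteq T$.
\end{enumerate}
The first half of the next proof uses rotation by $\alpha$ modulo $1$, as does the Beatty sequence construction in \cite[Lemma 4.10]{EGT}; see also the twigs of \cite{K3}.

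\begin{lemma}\label{tether}
If $\alpha=m/n$, there are slack tethers of each of the weights $0,1/n,\dots,1$. If $\alpha$ is irrational, the weights of slack tethers include a dense subset of $[0,1]$.
\end{lemma}

\begin{proof}
Let $q=\lceil\gamma\rceil$, so $1\le q\le r-1$. Then $w_0=q-\gamma$ is the fractional part of $\alpha$. A single edge with a root and $q$ leaves is a tether of weight $w_0$. We use two operations.

\emph{Sum.} Identify the roots of two tethers. As $\pi$ is additive, we get a tether whose weight is the sum of the weights. It is slack if both summands are.

\emph{Extension.} Let $(T,b,L)$ have weight $w$ with $1-w_0\le w<1$. Add a pendant edge at $b$. Take one of its new vertices as the root and $q-1$ of the others as additional leaves. Then (T1) holds because $L\le_dT$. Let $Z$ contain the new root. If $Z$ contains the new edge, its new value of $\pi$ is $\pi(Z\cap T)+w_0-1$. Otherwise that value is at most $|Z\cap L|-\delta(Z\cap T)\le0$. So we have a tether of weight $w+w_0-1$.

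Given a tether of weight $w\in[0,1)$, one of these operations produces a tether whose weight is the fractional part of $w+\alpha$. Call a subset of $[0,1)$ \emph{full} if it contains all multiples of $1/n$ in $[0,1)$, in the rational case, or is dense, in the irrational case. Let $\Omega_t$ be the set of weights in $[0,1)$ of tethers whose leaves all have distance at least $t$ from the root. We have shown that $\Omega_1$ is full.

If $t\gamma\ge1/2$, such tethers are slack. Indeed, (T3) is clear if $Z$ has no leaves or at least two. If it has exactly one, then $\delta(Z)\ge\min(2,1+t\gamma)\ge3/2$. For $\gamma\ge1/2$ we can therefore take $t=1$.

Suppose $\gamma<1/2$. Then $q=1$, so extension adds no leaves, and it sends $w\in\Omega_t\cap[\gamma,1)$ to $w-\gamma\in\Omega_{t+1}$. If $\Omega_t$ is full, it follows that $\Omega_{t+1}$ contains $0$ and $1/n$ in the rational case (where $1/n\le\gamma<1-\gamma$), and is dense in $[0,1/2]$ in the irrational case. Taking sums shows that $\Omega_{t+1}$ is full. So every $\Omega_t$ is full.

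It remains to obtain weight $1$ in the rational case. If $n\ge2$, take a sum of $n$ slack tethers of weight $1/n$. If $n=1$, then $2\le\gamma+1\le r-1$, and we take a single edge with $\gamma+1$ leaves.
\end{proof}

\subsection{Moving a set away from itself}

The idea of the next proof is to tether $B$ until it has almost no dimension left. There is then almost no room for a dependence between $B$ and $gB$, except through the leaves, and slackness rules that out.

\begin{proposition}\label{key}
Let $1\ne g\in\Aut(M)$ and $\eps>0$. Let $A$ and $D\supseteq A\cup gA$ be closed. Let $b\notin A$ and $B=\cl(Ab)$, and suppose $A\le_dB$. Then some $\Aut(M/A)$-translate of $B$ satisfies {\rm(S1)} and {\rm(S3)}.
\end{proposition}

\begin{proof}
Let $\beta=\delta(B/A)$ and $\mu=\min\{\delta(Z/A):A\subsetneq Z\subseteq B\}$, so that $0<\mu\le\beta\le1$. By Lemma \ref{tether} there is a slack tether $(T,b,L)$ of weight $\beta-\eta$, where:
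\begin{itemize}
\item $\eta=1/n$, for an admissible class with $\alpha$ rational;
\item $0<\eta<\min(\mu,\eps)$, for an admissible class with $\alpha$ irrational;
\item $\eta=0$, in the ab initio case.
\end{itemize}
Let $S$ be the free amalgam of $B$ and $T$ over $b$, and put $C=A\cup L$. Then $\delta(S/C)=\eta\le\mu$. Let $C\subsetneq Z\subseteq S$. If $b\notin Z$, then $\delta(Z/C)>0$ by (T1). If $b\in Z$, then $\delta(Z\cap B/A)\ge\beta$, and so $\delta(Z/C)=\delta(Z\cap B/A)-\pi(Z\cap T)\ge\eta$ by (T2). Thus $C$ is closed in $S$.

\medskip
\noindent\emph{Step 1: placing $S$ in $M$.} Choose the points $\ell$ of $L$ in $M$ one at a time by Lemma \ref{free}. We require that $g\ell\ne\ell$, and that $\ell$ is free over a closed set containing $D$, $g^{-1}D$, the earlier points and their images under $g^{\pm1}$. Then $L\cap gC=\emptyset$. Moreover, if $L'\subseteq L$ or $L'\subseteq gL$, then
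\begin{equation}\label{leaves}
D\cup L'\text{ is closed and }\delta(D\cup L')=\delta(D)+|L'|.
\end{equation}
Let $D_1=\cl(D\cup L\cup gL)$. Place $S$ in $M$ over $C$ as a closed set with $S\perp_CD_1\cup g^{-1}D_1$. From now on $B$ denotes the resulting copy of $B$. We have $S\perp_CD_1$ and $gS\perp_{gC}D_1$. By \eqref{leaves}, $C\perp_AD$ and $gC\perp_{gA}D$. So (S1) holds.

\medskip
\noindent\emph{Step 2: $S\cap gS\subseteq D_1$.} Suppose that $O=(S\cap gS)\setminus D_1$ is non-empty. The set $C\cup O=S\cap(gS\cup D_1)$ is closed. Any of its edges which meets $O$ lies in $gS$, and $gS\cap L=gC\cap L=\emptyset$. So no edge of $C\cup O$ meets both $O$ and $L$. It follows that $C\cup O\ne S$ and that $\delta(O/C)=\delta(O/A)$. Non-empty subsets of $T$ have predimension at least $1$, so $\delta(O/A)\ge\mu$. On the other hand, closedness of $C\cup O$ in $S$ gives $\delta(O/C)<\eta\le\mu$ for an admissible class, and $\delta(O/C)\le0$ in the ab initio case. This is a contradiction.

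\medskip
\noindent\emph{Step 3: the estimate.} Let $F=S\cup gS\cup D_1$. For subsets of $F$, let $\delta_0$ be the predimension computed using only the edges which lie in $S$, $gS$ or $D_1$. By Step 2, $\delta_0(F)=\delta(D_1)+2\eta$. Put $\theta=\delta_0(F)-d(F)$.

The set $F$ properly contains the closed set $S\cup D_1$, which has predimension $\delta(D_1)+\eta$. So $\theta\le\eta$, with strict inequality for an admissible class. For rational $\alpha$, the number $\theta$ is a multiple of $1/n$, and therefore $\theta\le0$. In all cases $\theta<\eps$.

Let $W=\cl(B\cup gB\cup D)$. Counting edges gives
\[\delta(W)-\delta_0(W\cap F)\ge\delta(W\cup F)-\delta_0(F)\ge-\theta.\]
Put $s=|W\cap L|$ and $s'=|W\cap gL|$. By \eqref{leaves} and (T3),
\begin{align*}
\delta_0(W\cap F)&=\delta(W\cap D_1)+\bigl(\beta-\pi(W\cap T)\bigr)+\bigl(\beta-\pi(g^{-1}W\cap T)\bigr)\\
&\ge\delta(D)+\max(s,s')+2\beta-\tfrac12(s+s')\ \ge\ \delta(D)+2\beta.
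\end{align*}
Hence $\delta(W)>\delta(D)+2\beta-\eps$, which is (S3).
\end{proof}

We can now prove the two main theorems.

\begin{theorem}\label{four}
Let $M$ be the generic structure of an admissible class and $G=\Aut(M)$. Every non-identity element of $G$ is nearly maximal, and any product of five non-trivial conjugacy classes of $G$ contains $1$. In particular, if $g,h\ne1$, then $h$ is a product of four conjugates of $g$.
\end{theorem}

\begin{proof}
Assume (S1). A point of $(B\cap gB)\setminus D$ would make $\delta(B\cup gB\cup D)$ smaller than $\delta(D)+2\delta(B/A)$ by at least $\gap(B)$. An edge lying in neither $B\cup D$ nor $gB\cup D$ would make it smaller by at least $\alpha$. So for small $\eps$, (S1) and (S3) imply (S2). Proposition \ref{key} therefore gives $\eps$-separated translates when $B$ is generated over $A$ by one point, and Lemma \ref{tower} gives them for all $B$. Now apply Theorem \ref{pentagon}. For the last statement, use the classes of $g,g,g,g,h^{-1}$.
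\end{proof}

\begin{theorem}\label{three}
Let $M$ be $M_f$ with $\alpha$ irrational, or $M_0$ with $\alpha$ rational, and let $G=\Aut(M/\cl^d(\emptyset))$. Any product of four non-trivial conjugacy classes of $G$ contains $1$. In particular, if $g,h\ne1$, then $h$ is a product of three conjugates of $g$.
\end{theorem}

\begin{proof}
By Theorem \ref{square}, it suffices to show that each $g\ne1$ moves maximally.

In $M_f$ we use $\perp$. The size of $\cl(Z)$ is bounded in terms of $|Z|$, so $d$ takes finitely many values on sets of size at most $2|B|+|D|$. For small enough $\eps$, an $\eps$-separated $B$ thus satisfies $d(B\cup gB\cup D)=\delta(B\cup gB\cup D)$. As $\alpha$ is irrational, sets of equal predimension have equal size. So $B\cup gB\cup D$ is closed, and \eqref{max} holds.

In $M_0$ we use $\cl^d$ and $\ind^d$, as (E1) allows, and check the hypothesis of Lemma \ref{almost}. Let $C$ be the $d$-closure of a finite set. The condition is trivial for points of $C$, so let $b\notin C$. Choose a finite $A\le M_0$ with $\cl^d(A)=C$, and let $B$ be the smallest $\le$-subset of $M_0$ containing $Ab$. Replacing $A$ by $B\cap C$, we may assume that $A\le_dB$. Proposition \ref{key}, with $\eps<1/n$, gives a translate $(B',b')$ of $(B,b)$ over $A$ with $d(B'\cup gB'/D)=2d(B/A)$. Hence $b'\ind^d_Cgb'$.

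It remains to see that $b'$ is in the $G_C$-orbit of $b$. The set $C$ is the union of a chain of finite sets $C_1\supseteq A$ with $\delta(C_1)=\delta(A)$. For these, submodularity shows that $B\cap C_1=A$, that $B\cup C_1$ is a free amalgam, and that $\delta(B\cup C_1)=\delta(B)$. So $B\cup C\le M_0$ is a free amalgam over $A$, and the same is true of $B'\cup C$. Thus $\id_C$ and the given map $B\to B'$ combine to form an isomorphism.

This isomorphism preserves multiplicities, by the argument which ends the proof of \cite[Lemma 4.5]{EGT}. If the base of an extension lies in $C$, its multiplicity is $0$. Otherwise the base contains a point lying in only finitely many edges of $B\cup C$. Then only finitely many of the infinitely many disjoint copies lie in $B\cup C$, and the multiplicity is infinite. The same holds for $B'\cup C$, so (E2) applies.
\end{proof}

\section{Lower bounds}\label{lowsec}

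\subsection{Two conjugates never suffice}

Let $\sigma$ be an automorphism of a finite hypergraph $A$ with $\sigma^2=1$, and let $A\subseteq B$. Extend $\sigma$ to an isomorphism from $B$ onto a hypergraph $B'$ with $B\cap B'=A$. The \emph{double} of $B$ over $(A,\sigma)$ is the free amalgam of $B$ and $B'$ over $A$. The map $\sigma$ extends to an automorphism of the double which exchanges $B$ and $B'$, has square $1$, and has no new fixed points.

\begin{proposition}\label{nottwo}
Let $G$ be as in Theorem \ref{four} or \ref{three}. There are involutions $g,h\in G$ such that, outside $\cl^d(\emptyset)$, $g$ has no fixed point and $h$ has exactly one. The element $h$ is not a product of fewer than three conjugates of $g$.
\end{proposition}

\begin{proof}
We build the generic structure as the union of a chain $A_0\subseteq A_1\subseteq\cdots$, together with compatible automorphisms $\sigma_i$ of $A_i$. For $g$ start with $A_0=\emptyset$, and for $h$ start with a point. At stage $i$, solve the next extension problem by free amalgamation in the usual way, obtaining $B\supseteq A_i$. For an admissible class, let $A_{i+1}$ be the double of $B$ over $(A_i,\sigma_i)$.

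In the ab initio case we must also fix $\cl^d(\emptyset)$. Let $O(B)$ be the largest subset of $B$ of predimension $0$. We keep the fixed set of $\sigma_i$ equal to $A_0\cup O(A_i)$. As $A_i\le B$, submodularity shows that $O(B)\cap A_i=O(A_i)$, that $A_i\cup O(B)$ is a free amalgam, and that $A_i\cup O(B)\le B$. Extend $\sigma_i$ by the identity on $O(B)$, and let $A_{i+1}$ be the double of $B$ over $A_i\cup O(B)$. Then $O(A_{i+1})=O(B)$, as required.

Clearly $h$ is not conjugate to $g$. Suppose $h=g_1g_2$ with $g_1,g_2\in g^G$. As all three elements are involutions, $g_1$ commutes with $h$. So $g_1$ fixes the unique fixed point of $h$ outside $\cl^d(\emptyset)$, which is impossible.
\end{proof}

\subsection{A structure requiring four conjugates}

Let $r=3$ and $\alpha=1$. Put $N_0=0$, $N_1=1$, $N_2=4$, $N_3=8$ and $N_k=4N_{k-1}$ for $k\ge4$. Let $f$ be piecewise linear with $f(N_k)=k$. So $A\in\C_f$ if and only if every $Z\subseteq A$ has $\delta(Z)\ge0$ and $|Z|\le N_{\delta(Z)}$.

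Suppose that $Z$ is a subset of a free amalgam of two members of $\C_f$ over a closed set, and lies in neither factor. Its intersection with each factor has predimension less than $\delta(Z)$, so $|Z|\le2N_{\delta(Z)-1}\le N_{\delta(Z)}$. Thus $f$ is good. It satisfies our standing assumptions, and also Assumption 5.5 of \cite{EGT}.

A \emph{line} is a set $\{x,x',c,c'\}$ whose edges are $\{x,x',c\}$ and $\{x,x',c'\}$. We call $x,x'$ \emph{opposite}, and likewise $c,c'$. A line has predimension $2$ and size $N_2$, so it is closed in any member of $\C_f$. Hence two distinct lines share at most one point.

\emph{No three points of $M_f$ are pairwise opposite.} Indeed, a point has only one opposite on a given line, so the three lines involved would be distinct. Their union would have nine points and at least six edges, contradicting $N_3=8$.

\begin{proposition}\label{notthree}
There is an involution $g\in\Aut(M_f)$ which sends every point to an opposite point. The involution $h$ of Proposition \ref{nottwo} is not a product of fewer than four conjugates of $g$.
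\end{proposition}

\begin{proof}
We build a chain as before, starting from $\emptyset$. We keep each term $A$ a union of $\sigma$-invariant lines on which $\sigma$ exchanges opposite points. Given $A\le_dB\in\C_f$, let $F=B\cup B'$ be the double of $B$ over $(A,\sigma)$. For each $x\in B\setminus A$, add two new points $c_x,c_x'$, exchanged by $\sigma$, and the edges $\{x,\sigma x,c_x\}$ and $\{x,\sigma x,c_x'\}$. Call the result $A^+$.

For $Z\subseteq A^+$, the difference $\delta(Z)-\delta(Z\cap F)$ is the number of new points of $Z$ which lie in no edge of $Z$. Since $B\le_dF$, it follows that $B\le_dA^+$. To continue the chain we need $A^+\in\C_f$, that is, $|Z|\le N_k$ where $k=\delta(Z)$.

Deleting an isolated point lowers both $|Z|$ and $k$ by one, and $F\in\C_f$. So we may assume that $Z$ has new points and that all of them lie in edges of $Z$. Put
\[Z_0=Z\cap A,\quad Z_1=Z\cap B,\quad Z_2=Z\cap B',\quad Q=(Z_1\cap\sigma Z_2)\setminus A.\]
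Then $Q\ne\emptyset$, so $\delta(Z_0)<\delta(Z_i)<k$ for $i=1,2$. Also
\[k=\delta(Z_1)+\delta(Z_2)-\delta(Z_0),\qquad|Z|\le|Z_1|+|Z_2|-|Z_0|+2|Q|.\]
In particular $k\ge2$ and $|Z|\le4N_{k-1}$. This is enough unless $k=3$.

Let $k=3$. If $Z_0=\emptyset$, then one of $Z_1,Z_2$ is a point, and $|Z|\le1+4+2$. Otherwise $Z_0$ is a point $a$, we have $\delta(Z_1)=\delta(Z_2)=2$, and $Z_1\cap\sigma Z_2=Q$. The subset $Z_1\cup\sigma Z_2$ of $B$ properly contains its intersection $\{a,\sigma a\}$ with $A$, so its predimension exceeds $2$. By submodularity $\delta(Q)<2$, and so $|Q|=1$.

Let $\Lambda\subseteq A$ be the line through $a$ and $\sigma a$. The subsets $Z_1$, $\sigma Z_2$ and $\Lambda$ of $B$ meet pairwise in three distinct single points. Their union has $|Z_1|+|Z_2|+1$ points and predimension at most $3$. As $B\in\C_f$, we get $|Z|\le|Z_1|+|Z_2|+1\le8$. This completes the construction of $g$.

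Every conjugate of $g$ sends each point to an opposite point. If a product of three conjugates had a fixed point, we would obtain three pairwise opposite points. So $h$ is not such a product. As $g$ has no fixed point, shorter products are excluded as in Proposition \ref{nottwo}.
\end{proof}

\subsection{Concluding remarks}\label{conclusion}

The condition $\alpha<r-1$ is necessary for $\Aut(M_0/\cl^d(\emptyset))$ to be simple. Consider the infinitely many points $x$ with $\{x\}\le M_0$. If $\alpha>r-1$, they are isolated, and the automorphisms of finite support form a proper non-trivial normal subgroup. If $\alpha=r-1$, they lie in infinitely many components, each an infinitely branching tree. The kernel of the action on components is then proper and non-trivial.

Two questions remain. For an individual $M_f$ with rational $\alpha$, and for $M_0$ with irrational $\alpha$, the best bound is three or four, but we have not determined in general which it is. Also, although monodimensionality is no longer needed for simplicity, our arguments do not decide whether it always holds, as was conjectured in \cite{EGT}.

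\end{document}
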